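# Trusses and ring extensions: one associator, two generating sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andruszkiewicz, Brzeziński and Rybołowicz proved that every truss comes from a ring with a homothetic datum, and that trusses classify ideal extensions of rings by the integers. We give a short, self-contained proof. Associativity of the truss says that a certain associator vanishes on one additive generating set. The axioms of a ring with a homothetic datum say that the same associator vanishes on another. The proof also gives the universal property, the explicit isomorphism criterion and the cyclic case.

## 1. Previous work and what is new

Trusses were introduced by Brzeziński [4]. The theorem proved here is the main result of Andruszkiewicz, Brzeziński and Rybołowicz [1]. It comprises their Theorems 3.6, 3.11, 4.3 and 4.8, together with Lemmas 3.8–3.9 and the universal property in Corollary 5.3.

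Their proof is the simplest complete one I know. Later papers cite the result [2, 3, 7] or restate it for affine spaces over a field [5]. The proof in [1] consists of separate verifications of the following facts:

- a homothetic datum gives an associative extension, and conversely;
- the product attached to a point of a truss is distributive, associative and independent of the point up to isomorphism;
- the operators attached to that point satisfy the seven homothetic identities;
- transformed data are again homothetic, and they describe all truss isomorphisms;
- truss isomorphisms induce multiplicative maps of extensions.

The universal property is then obtained by comparison with a ring constructed in [6] on a coproduct of heaps.

**What is new is the proof.** We form the extension *before* knowing that any associativity identity holds. One lemma, whose proof is a table of definitions, then replaces the verifications of associativity and of the homothetic identities in every direction. The statements about maps follow by checking on generators. No calculus of heap words, coproduct of heaps or ring of bimultiplications is needed, and no result from the literature is assumed.

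The ingredients have precedents.

- Realising an affine space as a hyperplane in a vector space is classical. Grabowska, Grabowski and Urbański [9] used this "vector hull" to linearise affine algebraic structures, and [3] proves an equivalence of this kind for heaps of modules.
- Reading the conditions on extension data as instances of associativity goes back to Everett, Rédei and Mac Lane [8, 11, 10].
- Brzeziński and West [7, Remark 2.3] write a homothetic extension as a ring with one adjoined generator, as we do.

## 2. The theorem

Rings are associative and need not have an identity.

**Trusses.** An *abelian heap* is a nonempty set $T$ with a ternary operation satisfying
$$[[a,b,c],d,e]=[a,b,[c,d,e]],\qquad [a,a,b]=b,\qquad [a,b,c]=[c,b,a].$$
For each $e\in T$, the sum $a+b=[a,e,b]$ makes $T$ an abelian group $G(T;e)$, with zero $e$ and $-a=[e,a,e]$. In this group $[a,b,c]=a-b+c$, since
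$$[a,b,c]+b=[a,b,[b,e,c]]=a+c.$$
A *heap map* is a map preserving the ternary operation.

A *truss* is an abelian heap with an associative product $\diamond$ that is a heap map in each variable. A *truss homomorphism* is a multiplicative heap map. Every ring is a truss with $[a,b,c]=a-b+c$.

**Homothetic data.** A *homothetic datum* $(\sigma,s)$ on a ring $R$ consists of two additive endomorphisms, written $a\mapsto\sigma a$ and $a\mapsto a\sigma$, and an element $s\in R$, such that
$$
\begin{gathered}
(\sigma a)b=\sigma(ab),\quad (a\sigma)b=a(\sigma b),\quad (ab)\sigma=a(b\sigma),\quad (\sigma a)\sigma=\sigma(a\sigma),\\
\sigma(\sigma a)=\sigma a+sa,\qquad (a\sigma)\sigma=a\sigma+as,\qquad s\sigma=\sigma s .
\end{gathered}\tag{1}
$$
The first line says that $\sigma$ is a *double homothetism* in the sense of Rédei.

**Extensions.** Fix an integer $N\ge0$ and put $K=\mathbb Z/N\mathbb Z$. In the theorem and its proof, all additive groups, including the groups $G(T;e)$, are assumed to be annihilated by $N$. The main case is $N=0$, where $K=\mathbb Z$ and this is no restriction. Taking $N$ to be the exponent of $R$, when finite, gives the cyclic extensions of [1].

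An *extension of $R$ by $K$* is a ring $S\supseteq R$ with a surjective ring homomorphism $p:S\to K$ whose kernel is $R$. A *morphism* to an extension $(S',p')$ of a ring $R'$ is a ring homomorphism $\Theta:S\to S'$ with $p'\Theta=p$.

A bijective morphism is a *weak equivalence*. It restricts to an isomorphism $R\to R'$. It is an *equivalence* if $R=R'$ and this restriction is the identity. For $R=R'$ these are the notions of [1, Definition 3.1].

**Theorem** (Andruszkiewicz–Brzeziński–Rybołowicz).

**(a)** *Let $(\sigma,s)$ be a homothetic datum on a ring $R$, and let $q$ be a new symbol. The group $R\oplus Kq$, with $p(a+kq)=k$ and product*
$$(a+kq)(b+lq)=ab+l\,a\sigma+k\,\sigma b+kl\,s+kl\,q,\tag{2}$$
*is an extension $R(\sigma,s)$ of $R$ by $K$. The product*
$$a\diamond b=ab+a\sigma+\sigma b+s\tag{3}$$
*makes the heap of $R$ a truss $T(\sigma,s)$, called a homothetic truss. The map $\iota(a)=q+a$ identifies it with the subtruss $p^{-1}(1)$ of $R(\sigma,s)$.*

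**(b)** *Every extension of $R$ by $K$ is equivalent to some $R(\sigma,s)$.*

**(c)** *Every truss is homothetic. More precisely, for any truss $T$ and any $e\in T$, the formulas*
$$
\begin{gathered}
s=e\diamond e,\qquad \sigma a=e\diamond a-s,\qquad a\sigma=a\diamond e-s,\\
ab=a\diamond b-a\diamond e-e\diamond b+e\diamond e
\end{gathered}\tag{4}
$$
*define a ring $R(T;e)$ on $G(T;e)$ and a homothetic datum on it, and $T=T(\sigma,s)$. Applied to a homothetic truss at $e=0$, these formulas return the original ring and datum.*

**(d)** *Every truss homomorphism $f$ from $T(\sigma,s)$ to a ring $B$ equals $\Theta\iota$ for a unique ring homomorphism $\Theta:R(\sigma,s)\to B$. No proper subring of $R(\sigma,s)$ contains the image of $\iota$.*

**(e)** *Restriction to $p^{-1}(1)$ is a bijection from morphisms $R(\sigma,s)\to R'(\sigma',s')$ to truss homomorphisms $T(\sigma,s)\to T(\sigma',s')$. Weak equivalences correspond to isomorphisms. If $R=R'$, equivalences correspond to the isomorphisms that are translations $a\mapsto a+v$.*

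**(f)** *Let $(\sigma,s)$ be a homothetic datum on $R$, let $\Phi:R\to R'$ be a ring isomorphism, and let $v\in R$. Then*
$$
\begin{gathered}
\sigma'\Phi(a)=\Phi(\sigma a-va),\qquad \Phi(a)\sigma'=\Phi(a\sigma-av),\\
s'=\Phi(s+v+v^2-v\sigma-\sigma v)
\end{gathered}\tag{5}
$$
*define a homothetic datum on $R'$, and $a\mapsto\Phi(a+v)$ is an isomorphism $T(\sigma,s)\to T(\sigma',s')$. Every isomorphism of homothetic trusses arises in this way.*

Take $K=\mathbb Z$. The functor $(S,p)\mapsto p^{-1}(1)$ from extensions to trusses is fully faithful by (b) and (e), and essentially surjective by (a) and (c). So it is an equivalence of categories. The theorem thus gives both correspondences of [1]:

- Isomorphism classes of trusses correspond bijectively to weak equivalence classes of extensions of rings by $\mathbb Z$.
- Homothetic trusses on a fixed ring $R$, up to isomorphism by a translation, correspond bijectively to equivalence classes of extensions of $R$ by $\mathbb Z$.

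## 3. The proof

We use two elementary facts about abelian groups.

**(F1)** A map $f$ is a heap map if and only if $f-f(0)$ is additive. Indeed, a heap map satisfies $f(a+b)=f([a,0,b])=f(a)-f(0)+f(b)$, and the converse is immediate.

**(F2)** A map that is additive in each variable is zero if it vanishes whenever all its arguments lie in a given generating set.

Let $R$ be an abelian group with a biadditive product $ab$, additive endomorphisms $a\mapsto \sigma a$ and $a\mapsto a\sigma$, and an element $s$. *No further identities are assumed.* Give $E=R\oplus Kq$ the product (2), and define $\diamond$ by (3). The product of $E$ is biadditive, it extends that of $R$, and
$$qa=\sigma a,\qquad aq=a\sigma,\qquad q^2=q+s,\tag{6}$$
$$(q+a)(q+b)=q+a\diamond b.\tag{7}$$
Since $a=(q+a)-q$, the group $E$ is generated by each of the two sets
$$H=q+R\qquad\text{and}\qquad X=R\cup\{q\}.$$

**Lemma.** *The following are equivalent:*

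*(i) the product $\diamond$ is associative;*

*(ii) the product of $E$ is associative;*

*(iii) $R$ is a ring and $(\sigma,s)$ is a homothetic datum on it.*

*Proof.* The associator $(xy)z-x(yz)$ of $E$ is additive in each variable. By (F2), it vanishes on $E^3$ if and only if it vanishes on $H^3$, and also if and only if it vanishes on $X^3$.

By (7), vanishing on $H^3$ is (i). By (6), vanishing on $X^3$ means the following, for all $a,b,c\in R$.

| $(x,y,z)$ | $(xy)z=x(yz)$ |
|---|---|
| $(a,b,c)$ | $(ab)c=a(bc)$ |
| $(q,a,b)$ | $(\sigma a)b=\sigma(ab)$ |
| $(a,q,b)$ | $(a\sigma)b=a(\sigma b)$ |
| $(a,b,q)$ | $(ab)\sigma=a(b\sigma)$ |
| $(q,a,q)$ | $(\sigma a)\sigma=\sigma(a\sigma)$ |
| $(q,q,a)$ | $\sigma a+sa=\sigma(\sigma a)$ |
| $(a,q,q)$ | $(a\sigma)\sigma=a\sigma+as$ |
| $(q,q,q)$ | $q^2+s\sigma=q^2+\sigma s$ |

These are associativity of $R$ and the seven identities (1), which together are (iii). ∎

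**Proof of (a).** By the Lemma, $E$ and $\diamond$ are associative. By (2), $p$ is a surjective ring homomorphism with kernel $R$. By (7), the heap isomorphism $\iota:R\to H=p^{-1}(1)$ carries $\diamond$ to the product of the subtruss $H$.

**Proof of (b).** Given an extension $(S,p)$, choose any $q\in S$ with $p(q)=1$. Then $S=R\oplus Kq$, since $x-p(x)q\in R$ and $p(kq)=k$. The elements $qa$, $aq$ and $q^2-q$ lie in $\ker p=R$, so we can define $\sigma$ and $s$ by (6). By distributivity the product of $S$ is (2), so $S=E$. By the Lemma, $(\sigma,s)$ is a homothetic datum.

**Proof of (c).** Write $0$ for $e$. By (F1), the maps $a\mapsto\sigma a$ and $a\mapsto a\sigma$ in (4) are additive. Also by (F1),
$$ab=(a\diamond b-a\diamond0)-(0\diamond b-0\diamond0)$$
is additive in $b$, and symmetrically it is additive in $a$. Rearranging (4) gives (3). As $\diamond$ is associative, the Lemma shows that $R(T;e)$ is a ring and $(\sigma,s)$ is a homothetic datum. Conversely, setting $a=0$, $b=0$ or both in (3) recovers (4).

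**Proof of (d).** Put
$$\Theta(a+kq)=f(a)-f(0)+kf(0).$$
This map is additive by (F1), and $\Theta\iota=f$. The biadditive map $\Theta(xy)-\Theta(x)\Theta(y)$ vanishes on $H^2$ by (7), so it vanishes everywhere by (F2). Uniqueness and the claim about subrings hold because $H$ generates $E$.

**Proof of (e).** A morphism restricts to a truss homomorphism $H\to H'$. Conversely, by (d), a truss homomorphism $H\to H'\subseteq E'$ extends uniquely to a ring homomorphism $\Theta:E\to E'$. The equation $p'\Theta=p$ holds on $H$, hence on $E$.

This bijection preserves composition and identities, so invertible maps correspond. Finally, if $\Theta$ corresponds to $f$, then for $a\in R$
$$\Theta(a)=\Theta(q+a)-\Theta(q)=f(a)-f(0).$$
So $\Theta|_R$ is the identity exactly when $f$ is a translation.

**Proof of (f).** This is the effect of replacing $q$ by $u=q-v$. By (6),
$$ua=\sigma a-va,\qquad au=a\sigma-av,\qquad u^2-u=s+v+v^2-v\sigma-\sigma v.\tag{8}$$

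Given $\Phi$ and $v$, apply the proof of (b) to $E$ with $u$ in place of $q$, and transport the resulting homothetic datum to $R'$ along $\Phi$. By (8), this gives the datum (5). We also obtain a weak equivalence $\Theta:E\to R'(\sigma',s')$ with $\Theta|_R=\Phi$ and $\Theta(u)=q'$. It sends $q+a=u+(a+v)$ to $q'+\Phi(a+v)$, as required.

Conversely, by (e), every truss isomorphism comes from a weak equivalence $\Theta$. Put $\Phi=\Theta|_R$, and write $u=\Theta^{-1}(q')\in H$ as $q-v$. Applying $\Theta$ to (8) gives (5), and again $\Theta(q+a)=q'+\Phi(a+v)$. ∎

## 4. The remaining clauses of the original statements

The statements in [1] contain three further clauses, which we derive for completeness.

**Cyclic extensions as quotients** [1, Theorem 3.6(2)]. Suppose $NR=0$. By (2), reducing the coefficient of $q$ modulo $N$ is a surjective ring homomorphism from $R\oplus\mathbb Zq$ to $R\oplus Kq$. Its kernel $N\mathbb Zq$ is therefore an ideal. The quotient, called $R^c(\sigma,s)$ in [1], is our extension by $K$.

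**Cosets and paragons** [1, Proposition 3.2 and Theorem 3.6(3)]. In a truss $T$, put
$$x\triangleright_e y=[x\diamond y,\,x\diamond e,\,e],\qquad x\triangleleft_e y=[x\diamond y,\,e\diamond y,\,e].$$
A subheap $P$ is a *paragon* if $T\triangleright_eP\subseteq P$ and $P\triangleleft_eT\subseteq P$ for all $e\in P$. Inside a ring these operations are
$$x\triangleright_e y=e+x(y-e),\qquad x\triangleleft_e y=e+(x-e)y.\tag{9}$$
Hence every coset $u+I$ of an ideal is a paragon, and in particular $p^{-1}(1)$ is one. The coset is a subtruss exactly when it is idempotent in the quotient ring, that is, when $u^2-u\in I$. A ring isomorphism $\Theta$ taking $I$ onto $I'$ takes this subtruss isomorphically onto $\Theta(u)+I'$.

**Closed subheaps and change of base point** [1, Theorem 4.3]. A subheap $P$ containing $e$ is *left-closed* if $P\triangleright_eP\subseteq P$. It is *right-closed* if $P\triangleleft_eP\subseteq P$.

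**Proposition.** *These conditions do not depend on $e\in P$. A left-closed subheap $P$ is a ring under*
$$x+_ey=[x,e,y],\qquad x\bullet_ey=[x\triangleright_ey,\,e\triangleright_ey,\,e]=[x\triangleleft_ey,\,x\triangleleft_ee,\,e].$$
*If $g\in T$ satisfies $g\triangleright_eP\subseteq P$, then $\tau(x)=[x,e,g]$ maps $P$ onto a left-closed subheap, and $\tau$ is a ring isomorphism $(P,+_e,\bullet_e)\to(\tau P,+_g,\bullet_g)$. The same holds for right-closed subheaps, with the condition $P\triangleleft_eg\subseteq P$.*

*Proof.* By (a) and (c), we may regard $T$ as a subtruss of a ring. There $P=e+I$, where $I=P-P$ is an additive subgroup. By (9), left-closedness says that $PI\subseteq I$, which does not involve $e$. Taking differences gives $II\subseteq I$, so $I$ is a subring.

By (9) again, both expressions for $x\bullet_ey$ equal $e+(x-e)(y-e)$. Thus $x\mapsto x-e$ is an isomorphism of $(P,+_e,\bullet_e)$ onto the ring $I$.

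The condition on $g$ says that $gI\subseteq I$. Then $(g+I)I\subseteq I$, so $\tau P=g+I$ is left-closed. The map $\tau$ is the composite of the ring isomorphisms $e+I\to I\to g+I$. The right-closed case is symmetric. ∎

For $P=T$, the product $\bullet_e$ is the one in (4). So the rings $R(T;e)$, for $e\in T$, are all isomorphic by translations.
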